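# Quasi-periodic onset of Faraday waves on a viscoelastic liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the onset of Faraday waves on a weakly damped viscoelastic layer under sinusoidal vibration, minimising over all wave numbers and all Floquet multipliers. Besides the known harmonic and subharmonic responses there is a third primary instability, which is quasi-periodic. For soft liquids we prove a phase diagram containing all three, with thresholds in closed form. The quasi-periodic onset occupies infinitely many frequency windows, which asymptotically fill 36% of the frequency axis. In some of them, a calculation restricted to the harmonic and subharmonic responses overestimates the threshold by an arbitrarily large factor.

---

A liquid layer that is shaken vertically loses its flat surface once the acceleration passes a threshold [1]. For Newtonian liquids this threshold is computed by the Floquet method of Kumar and Tuckerman [2]. The response is normally subharmonic (S), but can be harmonic (H) in very thin layers [3]. Elasticity changes the picture. Müller and Zimmermann [4] and Kumar [5] predicted a harmonic response for Maxwell liquids. Wagner, Müller and Knorr [6] observed it in a polymer solution and followed its competition with the S instability. A harmonic response has also been reported for soft solids [7]. In micellar solutions, Ballesta and Manneville [8] found an S threshold that oscillates with the drive frequency, and traced this to shear waves standing across the depth.

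These studies decide between H and S. Here we show that this alternative is incomplete. An elastic layer carries several waves of the same wavelength, and the drive can excite two of them whose frequencies add up to its own. The Floquet multiplier is then not real, and we call the response quasi-periodic (Q). Such sum resonances are classical in mechanics [9], and two different waves are also amplified together on forced rivulets [10]. What we prove is that in the Faraday problem they can precede every H and S mode, at every wave number. To our knowledge this has not been found before for a viscoelastic layer. The same analysis gives a proof of the harmonic onset and an explicit frequency range for it.

The liquid has density $\rho$ and surface tension $\sigma$. It forms a laterally unbounded layer of depth $h$ on a no-slip plate, under the effective gravity $g(1-a\cos\Omega t)$. Its rheology is that of Jeffreys, i.e. the linearised Oldroyd-B model, with modulus $G_0$, relaxation time $\tau$ and solvent viscosity $\eta_s>0$. We measure lengths in units of $h$ and times in units of $h/c_s$, where $c_s=\sqrt{G_0/\rho}$. The parameters are
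$$
\epsilon=\frac{h}{c_s\tau},\qquad \theta=\frac{G_0}{\rho gh},\qquad \beta=\frac{\eta_s\tau}{\rho h^2},\qquad b=\frac{\sigma}{\rho gh^2}.
$$
At complex frequency $s$ the reduced modulus is $G(s)=s/(s+\epsilon)+\beta\epsilon s$. For a wave number $k>0$ we put $\kappa=k^2/\theta$ and $\Gamma=1+bk^2$.

The incompressible displacements that couple to the surface have the form $(iw'/k,\,w)\exp(ikx+st)$. The profile $w(z)$ belongs to
$$V=\{w\in H^2(0,1):\ w(0)=w'(0)=0\}.$$
Up to a common factor, the kinetic and strain energies are
$$
m[w]=\|w'\|^2+k^2\|w\|^2,\qquad e[w]=\|w''+k^2w\|^2+4k^2\|w'\|^2 ,
$$
with $L^2(0,1)$ norms. We write $m(w,\phi)$ and $e(w,\phi)$ for the associated Hermitian forms.

The weak form of the momentum balance for unit surface elevation, $w(1)=1$, is
$$
s^2m(w,\phi)+G(s)\,e(w,\phi)+\kappa\Gamma\,\bar\phi(1)=\kappa D(s)\,\bar\phi(1)\qquad(\phi\in V). \tag{1}
$$
Here $D(s)$ is the surface load needed to maintain the motion. Test functions with $\phi(1)=0$ determine $w$; we call this the *lid problem*. After division by $s$ it is coercive for $\operatorname{Re}s\ge0$, $s\neq0$. The choice $\phi=w$ then gives
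$$
D(s)=\Gamma+\frac{s^2m[w]+G(s)e[w]}{\kappa},\qquad D(0)=\Gamma . \tag{2}
$$
A surface elevation $\sum_n\zeta_n\exp(s_nt)$, with $s_n=s+in\Omega$, obeys the recursion of Refs. [2,4,5],
$$
D(s_n)\,\zeta_n=\tfrac a2(\zeta_{n-1}+\zeta_{n+1}). \tag{3}
$$

By a *mode* we mean a nonzero square-summable solution of (3) with $\operatorname{Re}s\ge0$. By shifting and conjugating we may take $0\le\operatorname{Im}s\le\Omega/2$. The mode is H if $\operatorname{Im}s=0$, S if $\operatorname{Im}s=\Omega/2$, and Q otherwise.

The threshold $a_c$ is the infimum of the amplitudes $a\geq0$ at which a mode exists for some $k$. We say that the onset is of a given type if, for some $a_1>a_c$, *every* mode with $a\le a_1$ is of that type.

The phase diagram of a soft, slowly relaxing liquid is expressed through two elementary functions,
$$
P(\omega)=\frac{\omega^3}{\omega-\tan\omega},\qquad
F(\omega)=(1+\beta\omega^2)\left(\frac1\omega+\frac{\tan^2\omega}{\omega-\tan\omega}\right). \tag{4}
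$$
Let $r_j\in(j\pi,(j+\frac12)\pi)$ solve $\tan r_j=r_j$. For $\omega>0$, the function $P$ is positive exactly on the *pass bands*
$$I_j=\big((j-\tfrac12)\pi,\ r_j\big),\qquad j\ge1,$$
and on each of them it increases from $0$ to $\infty$.

Put $F_S=F(\Omega/2)$ if $\Omega/2$ lies in a pass band, and $F_S=\infty$ otherwise. Put
$$
F_Q=\min\Big\{\sqrt{F(\omega_-)F(\omega_+)}:\ 0<\omega_-<\omega_+,\ \ \omega_-+\omega_+=\Omega,\ \ P(\omega_-)=P(\omega_+)>0\Big\}.
$$
This is a minimum over finitely many pairs, and it is $\infty$ if there are none.

**Theorem.** *Fix $\beta>0$ and $b\ge0$. Let $\Omega$ avoid a set $\mathcal E$, defined below, which has finitely many points in each bounded interval. Let $\epsilon\to0$ and $\theta\to0$, at arbitrary relative rates. The statements on the type of onset hold for all sufficiently small $\epsilon$ and $\theta$.*

*(a) If $\pi/2<\Omega<\pi$, the onset is harmonic and $a_c\sim\sqrt{2\epsilon F(\Omega)}$.*

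*(b) If $\Omega>\pi$, then $a_c\sim\epsilon\min(F_S,F_Q)$, and the minimum is finite. The onset is subharmonic if $F_S<F_Q$ and quasi-periodic if $F_Q<F_S$.*

*(c) For $\pi<\Omega\le2\pi$ the onset is subharmonic. In each window $2r_j\le\Omega\le(2j+1)\pi$ it is quasi-periodic. In these windows the threshold of the H and S modes, divided by $a_c$, tends to infinity.*

*(d) Let $\xi=0.860\ldots$ be the root of $\xi\tan\xi=1$ in $(0,\pi/2)$, and set $C_*=-\xi^2/(1+\xi^2)=-0.425\ldots$. For each $\eta>0$ and all sufficiently large $\Omega$,*
$$
F_Q<F_S\ \text{ if }\cos\Omega<C_*-\eta,\qquad F_S<F_Q\ \text{ if }\cos\Omega>C_*+\eta .
$$
*Thus the frequencies with $F_Q<F_S$ have asymptotic density $\pi^{-1}\arccos|C_*|=0.36\ldots$.*

The first window in (c) is $8.99\lesssim\Omega\lesssim9.42$. At $\Omega=9.2$ the only pair is $\omega_-\approx3.94$, $\omega_+\approx5.26$, with $P(\omega_\pm)\approx21$. The critical surface motion then has spectral lines near $0.43\,\Omega$ and $0.57\,\Omega$, and for small $\beta$ the threshold is $a_c\approx0.60\,\epsilon$. Note also that the Deborah number $\Omega/\epsilon$ diverges in (a). A harmonic onset therefore does not require the drive period to be comparable to $\tau$.

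The origin of the windows is simple. When $\Omega/2$ falls between two pass bands, no weakly damped long wave has half the drive frequency. One wave from each adjacent band can nevertheless share the drive quantum $\Omega$.

To turn this into a proof we must control all wave numbers and all temporal harmonics. We first do so for a general limit
$$\epsilon\to0,\qquad \theta\to\theta_*\ge0,$$
which also covers liquids that are not soft. We argue along sequences and pass to subsequences freely. The letters $c$ and $C$ denote positive constants that are fixed along the sequence. Let
$$\mathcal U=\{v:\ \operatorname{Im}v>0,\ \operatorname{Re}v\ge-\beta\epsilon/2\}.$$

**Lemma 1.** *For $k\ge0$ and $w\in V$,*
$$
e[w]\ge\tfrac{\pi^2}{4}m[w],\qquad e[w]\ge\tfrac14k^2m[w],\qquad \|w''\|^2\le Ce[w]. \tag{5}
$$
*The function $D$ extends analytically to $\mathcal U$, where*
$$
\operatorname{Im}D(v)\ \ge\ \tfrac12\beta\epsilon\operatorname{Im}v\;e[w]/\kappa\ \ge\ \beta\epsilon\operatorname{Im}v/\kappa. \tag{6}
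$$
*Moreover,*
$$
\operatorname{Re}D(s)\ge1\quad\text{if }\operatorname{Re}s\ge0\text{ and }|\operatorname{Im}s|+\epsilon\le\pi/2. \tag{7}
$$
*Every mode with $a<1$ has $\operatorname{Re}s\le a\Omega/(2-2a)$.*

*Proof.* Write $p_0=\pi/2$ and $N=\|w''+k^2w\|$. Poincaré's inequality gives $\|w''\|\ge p_0\|w'\|\ge p_0^2\|w\|$, and hence $m\le(1+k^2/p_0^2)\|w'\|^2$. For $k\le p_0$ we have $N\ge(p_0-k^2/p_0)\|w'\|$, so that $e\ge(p_0+k^2/p_0)^2\|w'\|^2\ge p_0^2m$. For $k\ge p_0$ the term $4k^2\|w'\|^2$ alone exceeds $p_0^2m$.

Next put $X=k^2\|w\|$ and $Y=k\|w'\|$. Integration by parts gives
$$X^2\le NX+Y^2+k^2|w'(1)w(1)|.$$
We have $|w(1)|^2\le2\|w\|\|w'\|$, $|w'(1)|^2\le2\|w'\|\|w''\|$ and $\|w''\|\le N+X$. The last term is therefore at most $Y(2X+N)$. With $Z=N+2Y$ this gives $X^2\le XZ+Z^2/4$, so $X\le\frac12(1+\sqrt2)Z$. Since $Z^2\le2e$ and $Y^2\le e/4$, we obtain $k^2m=X^2+Y^2\le4e$. The bound on $\|w''\|\le N+X$ follows as well.

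On $\mathcal U$ we have $\operatorname{Im}G\ge\beta\epsilon\operatorname{Im}v$ and $\operatorname{Im}v^2\ge-\beta\epsilon\operatorname{Im}v$. By (5), the imaginary part of $v^2m+Ge$ is at least $\frac12\beta\epsilon\operatorname{Im}v\,e$. The lid problem is thus uniquely and analytically solvable. Now (6) follows from (2), because $m[w]\ge|w(1)|^2=1$ implies $e[w]\ge2$.

For (7), use $\operatorname{Re}G\ge|s|^2/|s+\epsilon|^2$ and
$$|\operatorname{Im}s|\,|s+\epsilon|\le(|\operatorname{Im}s|+\epsilon)|s|\le p_0|s|.$$
Together with (5), these give $\operatorname{Re}G\,e\ge(\operatorname{Im}s)^2m\ge-\operatorname{Re}(s^2)\,m$.

Finally, multiply (3) by $\bar s_n\bar\zeta_n$, sum over $n$ and take real parts. The sums converge because (6) implies $(n\zeta_n)\in\ell^2$. By (2), $\operatorname{Re}(\bar s_nD(s_n))\ge\operatorname{Re}s$. The right side equals $\frac a2\operatorname{Re}\sum(2\operatorname{Re}s-i\Omega)\zeta_n\bar\zeta_{n+1}$. Hence $\operatorname{Re}s\le\frac a2(2\operatorname{Re}s+\Omega)$. ∎

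We now eliminate the higher harmonics exactly. The continued fraction is familiar from the Newtonian problem [11], and its sign property is a form of the Manley–Rowe relations [12].

For $v\in\mathcal U$, let $J(v)$ be the tridiagonal operator on $\ell^2(n\ge0)$ with diagonal entries $D(v+in\Omega)$ and off-diagonal entries $-a/2$. By (6), it and its adjoint are bounded below, so it is invertible. The element $(J^{-1})_{00}$ is analytic in $v$ and has negative imaginary part. Define
$$R(v)=1/(J^{-1})_{00},\qquad T(v)=\frac{a^2}{4R(v)}.$$
Eliminating the components $n\ge1$ gives $R(v)=D(v)-T(v+i\Omega)$. Consequently, for $a>0$,
$$
\operatorname{Im}R(v)=\operatorname{Im}D(v)-\operatorname{Im}T(v+i\Omega),\qquad
-\operatorname{Im}T(v)=\frac{4|T(v)|^2}{a^2}\operatorname{Im}R(v)>0. \tag{8}
$$
In particular $\operatorname{Im}R\ge\operatorname{Im}D$.

Eliminate both half-lines from (3). For $\operatorname{Re}s\ge0$ and $|\operatorname{Im}s|<\Omega$, a mode exists if and only if
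$$
D(s)=T(s+i\Omega)+\overline{T(\bar s+i\Omega)} . \tag{9}
$$
For $\operatorname{Im}s>0$ this is the same as
$$
R(s)\,\overline{R(\bar s+i\Omega)}=a^2/4. \tag{10}
$$
If $a^2=O(\epsilon)$, $\kappa$ is bounded and $\operatorname{Im}v\ge c$, then (6) and (8) yield
$$
|T(v)|\le C,\qquad -\operatorname{Im}T(v)\ge c|T(v)|^2,\qquad \operatorname{Im}R(v)\ge c|T(v+i\Omega)|^2. \tag{11}
$$

At $\epsilon=0$ the layer is an elastic solid. Its eigenfrequencies $0<\omega_1\le\omega_2\le\dots$ are functions of $(\kappa,\theta)$, defined by
$$
e(w,\phi)+\kappa\Gamma w(1)\bar\phi(1)=\omega^2m(w,\phi)\qquad(\phi\in V), \tag{12}
$$
with $k^2=\theta\kappa$. Simple eigenfrequencies depend analytically on $(\kappa,\theta)$, including at $\theta=0$ [13]. A *wave* is a solution of (12) at $\theta=\theta_*$ with $\kappa>0$ and $w(1)=1$. Its *loss* is
$$
d=(\omega^{-1}+\beta\omega)\,e[w]/\kappa .
$$
The next lemma shows that $R$ can be small only near a wave. It needs no prior bound on the wave number.

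**Lemma 2.** *Let $a^2=O(\epsilon)$, $\operatorname{Re}v\ge0$, $v\to i\omega$ with $\omega>0$, and $R(v)=O(\epsilon)$. Then, along a subsequence, $\kappa\to\kappa_0\in(0,\infty)$. There is a wave of frequency $\omega$ at $\kappa_0$ whose loss satisfies $d\le\liminf\operatorname{Im}R(v)/\epsilon$.*

*Proof.* Inequality (6) gives $\kappa\ge c$. For the upper bound put $v_n=v+in\Omega$. We first claim that
$$
\operatorname{Im}D(v_n)\le C\epsilon\ \text{ and }\ |v_n|\le c\kappa^{1/8}\quad\Longrightarrow\quad\operatorname{Re}D(v_n)\ge\tfrac12 , \tag{13}
$$
if $c$ is small enough.

Indeed, (6) gives $e[w]\le C\kappa$. By (2), (5) and $\operatorname{Re}G\ge0$, we then have $\operatorname{Re}D(v_n)\ge1-C|v_n|^2/k^2$. This proves the claim when $k\ge C_1|v_n|$, with $C_1$ large. In the opposite case take $\phi=z^2$ in (1), which gives
$$
|D(v_n)-\Gamma|\le C|v_n|^2(1+k^2)\sqrt{e[w]}/\kappa\le C|v_n|^4/\sqrt\kappa .
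$$
This proves (13).

Suppose now that $|R(v_n)|\le\frac14$ and $\operatorname{Im}R(v_n)\le C\epsilon$, as is the case for $n=0$. As long as $|v_n|\le c\kappa^{1/8}$, (13) gives
$$|T(v_{n+1})|=|D(v_n)-R(v_n)|\ge\tfrac14.$$
Hence $|R(v_{n+1})|\le a^2\le\frac18$. By (8),
$$\operatorname{Im}R(v_{n+1})\le4a^2\operatorname{Im}R(v_n)\le\tfrac12\operatorname{Im}R(v_n).$$
The argument can be repeated up to some $n\ge c\kappa^{1/8}-C$. There $c\epsilon/\kappa\le\operatorname{Im}R(v_n)\le2^{-n}C\epsilon$, which bounds $\kappa$.

With $\kappa$ bounded, (11) gives $T(v+i\Omega)\to0$, and hence $D(v)\to0$. By (5) and (6) the profiles are bounded in $V$, and by (1) a weak limit of them is a wave. Finally,
$$\operatorname{Im}R(v)\ge\operatorname{Im}G(v)\,e[w]/\kappa,\qquad \operatorname{Im}G(v)/\epsilon\to\omega^{-1}+\beta\omega.$$
Weak lower semicontinuity of $e$ gives the bound on $d$. ∎

**Lemma 3.** *Let $a^2=O(\epsilon)$, $\kappa\to\kappa_0\in(0,\infty)$, and $v\to i\omega$ within $\mathcal U$, with $\omega>0$.*

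*(i) If $\omega$ is not an eigenfrequency at $(\kappa_0,\theta_*)$, then $1/D(v)$ has a finite real limit, and $|R(v)|\ge c$.*

*(ii) Suppose that $\omega$ is a simple eigenfrequency belonging to a wave $w$, and let $\omega(\kappa,\theta)$ be its continuation. With $M=m[w]/\kappa_0$ and $\gamma=d/(2\omega M)$,*
$$
D(v)=2i\omega M\,[\,v-i\omega(\kappa,\theta)+\epsilon\gamma\,]+o\big(|v-i\omega(\kappa,\theta)|+\epsilon\big). \tag{14}
$$

*Proof.* (i) By (1), $u=w/(\kappa D)$ solves
$$v^2m(u,\phi)+Ge(u,\phi)+\kappa\Gamma u(1)\bar\phi(1)=\bar\phi(1).$$
The limiting problem is real, and it is invertible by the Fredholm alternative. So $1/D=\kappa u(1)$ converges to a real number. If $R(v)\to0$ along a subsequence, (11) would give $D(v)\to0$, a contradiction.

(ii) We first check that the limiting lid problem is invertible. A homogeneous solution $u$, with $u(1)=0$, satisfies $e(u,\phi)-\omega^2m(u,\phi)=\lambda\bar\phi(1)$ on $V$ for some constant $\lambda$. Taking $\phi=w$ shows that $\lambda=0$. Then $u$ is an eigenfunction, and simplicity forces $u=0$.

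Therefore $D$ is analytic in $(v,\epsilon,\kappa,\theta)$ near the limit point, and it vanishes for $v=i\omega(\kappa,\theta)$, $\epsilon=0$. Differentiate (1) and test with the real function $w$. This gives $\partial_vD=2i\omega M$ and $\partial_\epsilon D=(e[w]/\kappa_0)\,\partial_\epsilon G=id$ at the limit point. ∎

We can now locate the onset. A *resonance* is a pair of waves at the same $\kappa$ whose frequencies satisfy $\omega_-\le\omega_+$ and $\omega_-+\omega_+=\Omega$. The two waves may coincide. The *cost* of the resonance is $2\sqrt{d_-d_+}$. We call it *regular* if three conditions hold:

- both frequencies are simple;
- $\partial_\kappa(\omega_-+\omega_+)\ne0$;
- neither $\omega_-+\Omega$ nor $\omega_++\Omega$ is an eigenfrequency at that $\kappa$.

**Proposition 1.** *(i) Every sequence of modes with $a=O(\epsilon)$ has a subsequence along which $(\kappa,s)\to(\kappa_0,i\omega_-)$ for some resonance, whose cost is at most $\liminf a/\epsilon$.*

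*(ii) Suppose that a least cost $A_*$ is attained, and only by regular resonances. Then $a_c\sim\epsilon A_*$. The onset is S if all of these resonances have $\omega_-=\omega_+$. It is Q if all of them have $\omega_-<\omega_+$.*

*Proof.* (i) Lemma 1 gives $\operatorname{Re}s\to0$. Suppose that $\operatorname{Im}s\le1$. By (7) and (9), one of the two values of $T$ has modulus at least $\frac12$, so the corresponding $R$ is $O(\epsilon^2)$. Lemma 2 then bounds $\kappa$, and (6) gives $|R|\ge c\epsilon$. This is a contradiction, so $\operatorname{Im}s>1$.

By (10), one of $R(s)$ and $R(\bar s+i\Omega)$ is $O(\epsilon)$, and Lemma 2 again bounds $\kappa$. Both factors then have modulus at least $c\epsilon$, so both are $O(\epsilon)$. Apply Lemma 2 to each and use
$$a^2/4\ge\operatorname{Im}R(s)\,\operatorname{Im}R(\bar s+i\Omega).$$

(ii) Part (i) gives $\liminf a_c/\epsilon\ge A_*$. Near a regular resonance, Lemma 3(i) shows that $R=D+O(\epsilon^2)$ at both frequencies when $a=O(\epsilon)$.

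Take a minimising resonance. Choose $\kappa\to\kappa_0$ such that $\omega_-(\kappa,\theta)+\omega_+(\kappa,\theta)=\Omega$, and put $s=i\omega_-(\kappa,\theta)+\epsilon p$ and $a=\epsilon A$. By (14), equation (10), suitably normalised, converges locally uniformly in $\operatorname{Re}p>-\beta/2$ to
$$
(1+p/\gamma_-)(1+p/\gamma_+)=(A/A_*)^2 .
$$
For $A>A_*$ this has a simple positive root. Hurwitz's theorem then supplies a growing mode of the full problem. Hence $a_c\sim\epsilon A_*$.

If the assertion about the type failed along a sequence, there would be modes of the wrong type with $a/\epsilon\to A_*$. By (i) they approach a minimising resonance. If it has $\omega_-<\omega_+$, then $\operatorname{Im}s\to\omega_-\in(0,\Omega/2)$, so these modes are Q.

If it has $\omega_-=\omega_+=\Omega/2$, write
$$s=i\Omega/2+\epsilon p,\qquad \delta=(\omega(\kappa,\theta)-\Omega/2)/\epsilon.$$
Both factors in (10) are $O(\epsilon)$, so (14) bounds $p$ and $\delta$. The limiting equation is $(p+\gamma)^2+\delta^2=\gamma^2$. Its only root with $\operatorname{Re}p\ge0$ is $p=0$, with $\delta=0$, and this root is simple.

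By Hurwitz's theorem, (10) has exactly one root in a small disc about $p=0$. Since (10) is invariant under $p\mapsto\bar p$, that root is real. The modes are therefore exactly subharmonic. In either case we have a contradiction. ∎

The harmonic instability works differently. Its time-averaged surface deformation meets no elastic resistance, because the stress relaxes. The drive couples this deformation to a wave of frequency $\Omega$, and the coupling can overcome the remaining restoring force $\Gamma$.

**Proposition 2.** *Let $\Omega<\pi$, and suppose that $\omega_1+\omega_2>2\Omega$ for all $\kappa>0$ at $\theta=\theta_*$. Suppose that there is exactly one wave of frequency $\Omega$, located at $\kappa_0$ and with loss $d$. Assume that $\partial_\kappa\omega_1\ne0$ there, and that neither $2\Omega$ nor $3\Omega$ is an eigenfrequency at $\kappa_0$. Then the onset is H and $a_c^2\sim4\epsilon\,\Gamma d$, with $\Gamma$ evaluated at $(\kappa_0,\theta_*)$.*

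*Proof.* The hypothesis gives $\omega_2>\Omega$, so the wave belongs to the simple eigenfrequency $\omega_1$.

We first expand $R$ for $a^2=O(\epsilon)$, $\kappa\to\kappa_0$ and $v=i\Omega+\epsilon p\to i\Omega$. Lemma 3(i) at $3\Omega$ gives $T(v+2i\Omega)=O(\epsilon)$. Lemma 3(i) at $2\Omega$ then gives $T(v+i\Omega)=a^2\chi/4+o(\epsilon)$ with a real constant $\chi$. Combining this with (14),
$$
R(i\Omega+\epsilon p)=2i\Omega M\epsilon\,(p+\gamma-i\delta)+o\big(\epsilon(1+|p-i\delta|)\big), \tag{15}
$$
where
$$
\delta=\frac{\omega_1(\kappa,\theta)-\Omega}{\epsilon}-\frac{a^2\chi}{8\Omega M\epsilon}\in\mathbb R .
$$

Now take any sequence of modes with $a^2=O(\epsilon)$. By Lemma 1 we may assume that $s\to i\alpha$, with $0\le\alpha\le\Omega/2<\pi/2$. Put $T_+=T(s+i\Omega)$ and $T_-=T(\bar s+i\Omega)$. By (7) and (9), one of them has modulus at least $\frac12$. Lemma 2 therefore makes $\kappa$ converge to a positive limit.

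We claim that $s=O(\epsilon)$. Otherwise $|s|/\epsilon\to\infty$ along a subsequence, and $G(s)\to1$. Since $\alpha<\pi/2$, the limiting lid problem is coercive by (5), so $D(s)$ has a real limit. Equation (9) then gives $\operatorname{Im}T_+-\operatorname{Im}T_-\to0$. By (11), *both* $T_+$ and $T_-$ stay away from zero, so both values of $R$ are $O(\epsilon)$.

By Lemma 2, $\Omega-\alpha$ and $\Omega+\alpha$ are eigenfrequencies at the same $\kappa$. If $\alpha>0$, this contradicts $\omega_1+\omega_2>2\Omega$. If $\alpha=0$, then $\kappa\to\kappa_0$, and (15) bounds both $p-i\delta$ and $\bar p-i\delta$, where $p=s/\epsilon$. This bounds $p$, which is again a contradiction. The claim follows.

Thus $p=s/\epsilon$ is bounded. Lemma 2 gives $\kappa\to\kappa_0$, and (15) bounds $\delta$. Divide the lid problem by $G$ and note that $s^2/G=O(\epsilon^2)$. It follows that
$$D(\epsilon p)\to\Gamma+\frac{Kp}{p+1},\qquad K=\min_{w(1)=1}e[w]/\kappa_0>0.$$
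This convergence is also analytic and uniform near $p=0$. Equation (9) tends to
$$
\Gamma+\frac{Kp}{p+1}=\frac{\mu\,\delta}{(p+\gamma)^2+\delta^2},\qquad \mu=\lim\frac{a^2}{4\Omega M\epsilon}. \tag{16}
$$

For $\operatorname{Re}p\ge0$, the left side has real part at least $\Gamma$, with equality only at $p=0$. Also
$$|(p+\gamma)^2+\delta^2|\ge2(\gamma+\operatorname{Re}p)|\delta|.$$
Hence $\mu\ge2\gamma\Gamma$, with equality only if $p=0$ and $\delta=\gamma$.

Conversely, because $\partial_\kappa\omega_1\neq0$, we can choose $\kappa\to\kappa_0$ so that $\delta=\gamma$. The difference of the two sides of (16) then has positive derivative on $p\ge0$. For $\mu>2\gamma\Gamma$ it has a simple positive zero, and Hurwitz's theorem gives a growing mode. Therefore
$$a_c^2/\epsilon\to8\Omega M\gamma\Gamma=4\Gamma d.$$

Modes with $a/a_c\to1$ must approach the simple root $p=0$. Equation (9) is invariant under $p\mapsto\bar p$. As in Proposition 1, its unique nearby root is real, so these modes are exactly harmonic. ∎

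Propositions 1 and 2 reduce the onset problem for any stiffness $\theta_*$ to the undamped spectrum (12). For soft liquids this spectrum can be found explicitly.

*Proof of the Theorem.* At $\theta_*=0$ we have $k=0$ and $\Gamma=1$ in (12), which becomes
$$
w'''+\omega^2w'=\kappa w(1),\qquad w(0)=w'(0)=w''(1)=0 .
$$
If $w(1)=0$ and $w\not\equiv0$, then $w'$ is a multiple of $\sin\omega z$ with $\cos\omega=0$. Its integral over $(0,1)$ is then nonzero, a contradiction. So all eigenfrequencies are simple and belong to waves. With $w(1)=1$, the boundary conditions require $\cos\omega\neq0$ and give
$$
w'=\frac{\kappa}{\omega^2}\left(1-\frac{\cos\omega(1-z)}{\cos\omega}\right).
$$
The condition $\int_0^1w'\,dz=1$ reads $\kappa=P(\omega)$. Thus $\omega_j(\kappa)$ is the inverse of $P$ on $I_j$, and $\partial_\kappa\omega_j>0$. Integrating $|w''|^2$ gives
$$
2d=(\omega^{-1}+\beta\omega)(1+U^2)=F(\omega),\qquad
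U=\frac{\sqrt\kappa\,\tan\omega}{\omega}=\frac{\kappa-\omega^2}{\sqrt\kappa}. \tag{17}
$$
The least cost of a resonance is therefore $\min(F_S,F_Q)$.

We define $\mathcal E$ to consist of

- the values $\omega_i+\omega_j$ at those $\kappa$ where $\omega_l=2\omega_i+\omega_j$ for some $i,j,l$;
- the values $\omega_1$ at those $\kappa$ where $\omega_l=2\omega_1$ or $\omega_l=3\omega_1$ for some $l$.

Each $\omega_j$ is analytic on $0\le\kappa\le\infty$, in the variable $1/\kappa$ at the upper end. Its total increase is $r_j-(j-\frac12)\pi\in(\pi/2,\pi)$. In each relation above, the left side therefore increases by less than $\pi$ and the right side by more than $\pi$. No relation is an identity, so each has finitely many solutions. Only finitely many indices contribute to a bounded range of $\Omega$. Hence $\mathcal E$ is locally finite, and for $\Omega\notin\mathcal E$ all resonances are regular.

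For $\pi/2<\Omega<\pi$ we have $\Omega\in I_1$ and $\omega_1+\omega_2>2\pi>2\Omega$. Proposition 2 and (17) give (a).

The sum $\omega_i+\omega_j$ increases from $(i+j-1)\pi$ to $r_i+r_j$. For $\pi<\Omega\le2\pi$, the only resonance is thus the one with $i=j=1$.

For $\Omega>\pi$, the frequency $\Omega/2$ misses the pass bands exactly when $2r_j\le\Omega\le(2j+1)\pi$ for some $j$. This window lies inside $(2j\pi,\ r_j+r_{j+1})$, the range of $\omega_j+\omega_{j+1}$. So $F_Q<F_S=\infty$ there. In particular a resonance exists for every $\Omega>\pi$, and Proposition 1(ii) gives (b) and the types in (c). In the windows, Proposition 1(i) excludes H and S modes with $a=O(\epsilon)$. This completes (c).

For (d), take a sequence $\Omega\to\infty$ with $\cos\Omega\to C_0$, and put $L=2/\Omega+\beta\Omega/2$. By (4),
$$
F_S/L\to2/(1+C_0), \tag{18}
$$
where the limit is $\infty$ if $C_0=-1$.

Consider pairs with $\Delta=\omega_+-\omega_->0$ and $\sqrt{F(\omega_-)F(\omega_+)}=O(L)$. By (17) and $\omega_+\ge\Omega/2$,
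$$
(U_--U_+)^2\le(1+U_-^2)(1+U_+^2)\le C\,\Omega/\omega_- .
$$
Since $\omega_->\pi/2$, this gives $U_+=O(\sqrt\Omega)$ and $\sqrt\kappa\le\omega_++|U_+|=O(\Omega)$. Hence $U_--U_+=\Omega\Delta/\sqrt\kappa\ge c\Delta$. It follows first that $\Delta=O(\sqrt\Omega)$, so that $\omega_-\sim\Omega/2$. The same inequality then shows that $\Delta$ and $U_\pm$ are bounded.

Consequently $\sqrt\kappa\sim\omega_\pm$ and $U_\pm=\tan\omega_\pm+o(1)$, and
$$
\tan\omega_--\tan\omega_+=2\Delta+o(1).
$$
A pole of the tangent separates $\omega_-$ from $\omega_+$ while both tangents stay bounded. So $\Delta$ stays away from zero. Multiply the last equation by $\cos\omega_-\cos\omega_+=\frac12(\cos\Omega+\cos\Delta)$. Every limiting value of $\Delta$ then satisfies
$$
q(\Delta):=-\cos\Delta-\frac{\sin\Delta}{\Delta}=C_0,\qquad
\frac{\sqrt{F(\omega_-)F(\omega_+)}}{L}\to\frac{2\Delta}{|\sin\Delta|}. \tag{19}
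$$

The function $q$ increases from $-2$ to $1$ on $(0,\pi]$. Let $\Delta_0$ be the root of $q=C_0$ in that interval. If $C_0<1$, this root is realised by actual pairs. To see this, put $\omega_\pm=(\Omega\pm\Delta)/2$ with $\Delta$ near $\Delta_0$. Both tangents are then bounded, so $P(\omega_\pm)>0$, and
$$
\omega_-^3\cos\omega_-\cos\omega_+\left(\frac1{P(\omega_-)}-\frac1{P(\omega_+)}\right)=\Delta\,\big(C_0-q(\Delta)\big)+o(1).
$$
The right side changes sign near $\Delta_0$, so the intermediate value theorem gives the pair.

Now compare (18) and (19). The root $\Delta_0$ beats the subharmonic exactly when $\sin\Delta_0/\Delta_0>1+q(\Delta_0)$. This is equivalent to $(\Delta_0/2)\tan(\Delta_0/2)<1$, that is, to $C_0<q(2\xi)=C_*$. If $C_0>C_*$, it loses strictly. Every root $\Delta>\pi$ then loses too, because $2\Delta/|\sin\Delta|>2\pi>2/(1+C_*)$. This proves (d). ∎

The proofs of Lemmas 2 and 3 and of the two propositions remain valid if $\Omega$, $\beta>0$ and $b$ also converge along the sequences. The required smallness of $\epsilon$ and $\theta$ is therefore locally uniform in these parameters. Each of the three onsets occupies a nonempty open set of physical parameters.

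The results concern the linear Floquet problem, and they give no numerical value for the required smallness. They do not describe the pattern selected above onset. The solution used in Ref. [6], with $\eta'/\eta''\approx0.6$, is too strongly damped for our limit, and the waves of Ref. [8] are too short for the limit $\theta\to0$.

For orientation, take an aqueous layer with $h=1$ cm, $G_0=1$ Pa, $\tau=5$ s and $\eta_s=1$ mPa s. It has $\theta\approx0.01$, $\epsilon\approx0.06$ and $\beta=0.05$. The leading-order formulas place its first Q window near 4.6 Hz, at a threshold of about $0.08\,g$.

In summary, a viscoelastic layer under a single drive frequency has three primary Faraday instabilities. For a soft, slowly relaxing liquid, the harmonic one comes first throughout the octave above the quarter-wave shear frequency, apart from finitely many frequencies that we have not treated. Above that octave, subharmonic and quasi-periodic onsets alternate according to the explicit comparison of $F_S$ with $F_Q$. Stability calculations for strongly elastic liquids must therefore scan the Floquet exponent as well as the wave number. In an experiment, the new onset would appear as two spectral lines placed symmetrically about half the drive frequency and sharing one wavelength.

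---

[1] M. Faraday, Philos. Trans. R. Soc. London **121**, 299 (1831).

[2] K. Kumar and L. S. Tuckerman, J. Fluid Mech. **279**, 49 (1994).

[3] E. Cerda and E. Tirapegui, Phys. Rev. Lett. **78**, 859 (1997); H. W. Müller, H. Wittmer, C. Wagner, J. Albers, and K. Knorr, Phys. Rev. Lett. **78**, 2357 (1997).

[4] H. W. Müller and W. Zimmermann, Europhys. Lett. **45**, 169 (1999).

[5] S. Kumar, Phys. Fluids **11**, 1970 (1999); Phys. Rev. E **65**, 026305 (2002).

[6] C. Wagner, H. W. Müller, and K. Knorr, Phys. Rev. Lett. **83**, 308 (1999); arXiv:patt-sol/9811004.

[7] G. Bevilacqua, X. Shao, J. R. Saylor, J. B. Bostwick, and P. Ciarletta, Proc. R. Soc. A **476**, 20200129 (2020).

[8] P. Ballesta and S. Manneville, Phys. Rev. E **71**, 026308 (2005); *The Faraday instability in wormlike micelle solutions*, arXiv:0903.5402.

[9] C. S. Hsu, J. Appl. Mech. **30**, 367 (1963).

[10] G. Le Lay and A. Daerr, *Dancing rivulets in an air-filled Hele-Shaw cell*, arXiv:2601.23025.

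[11] P. Chen and J. Viñals, Phys. Rev. E **60**, 559 (1999).

[12] J. M. Manley and H. E. Rowe, Proc. IRE **44**, 904 (1956).

[13] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1966), Chap. VII.
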